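\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ngl}{\mathsf{neg}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\title{Estimating roughness without Gaussianity or stationarity under fixed-domain sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
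\begin{document}
\maketitle

\begin{abstract}
We study how accurately the roughness of a Mat\'ern-type random field can be estimated from $N$ observations in a fixed domain when its driving noise is unknown. The minimax rate is $N^{-1/2+o(1)}$ in two settings. In the first, the noise has independent values with arbitrary, location-dependent laws and a bounded variance density. In the second, it is conditionally Gaussian and its variance is an arbitrary measure, possibly singular, multifractal or atomic, subject to a polynomial lower bound on small balls. The results hold in every dimension, for scattered sites, with unknown trend, range and anisotropy. We also show that the Gaussian likelihood theory does not extend to these models. On regular grids, no estimator attains the rate $N^{-1/2}$ once the variance is merely measurable, and the Gaussian profile likelihood estimator is inconsistent for normal inverse Gaussian and Laplace noise, although the covariance is exactly Mat\'ern. The analysis combines extrapolation across scales with a sign symmetry under which local variances can be estimated from the data without creating bias.
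\end{abstract}

\noindent\textbf{Keywords:} fixed-domain asymptotics; Mat\'ern covariance; smoothness estimation; non-Gaussian random fields; intermittency; aliasing; minimax rates.

\noindent\textbf{MSC 2020:} Primary 62M30; Secondary 62G20, 60G60.

\section{Introduction}

Fixed-domain asymptotics describes what can be learned by sampling one realization of a random field more and more densely in a bounded region. What is learned is mostly small-scale behavior. Its most important feature is roughness, which governs the accuracy of interpolation \cite{Stein}. For stationary Gaussian fields the estimation of roughness is now well understood. Simas and Wallin \cite{SW} prove local asymptotic normality (LAN) on regular grids and show that maximum likelihood has error of order $N^{-1/2}$ for $N$ observations. Castruccio \cite{Cas} proves efficiency for wider classes of stationary models and designs.

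This theory assumes that variation is spread evenly over the domain. Many fields, such as rainfall or turbulent velocity, are quiet in some places and violent in others. They are modeled by changing the noise that drives the field: its variance is made irregular or multifractal, or it is given jumps. Roughness keeps its meaning in all these models, because it is a property of the operator that smooths the noise. We ask whether it can still be estimated at the Gaussian rate when the noise is unknown.

The basic example is
\[
 Y=(\kappa^2-\Delta)^{-\alpha/2}\Lambda \quad\text{on }\R^d,\qquad \alpha>d/2,
\]
where $\Lambda$ has independent values on disjoint sets and $\operatorname{Var}\Lambda(dy)=V(dy)$. If $V$ is Lebesgue measure, $Y$ has the Mat\'ern covariance with smoothness $\nu=\alpha-d/2$. For every $\varepsilon>0$ we construct estimators such that
\begin{equation}\label{eq:main}
 \PP\bigl(|\widehat\alpha-\alpha|>N^{-1/2+\varepsilon}\bigr)\longrightarrow0
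\end{equation}
in two settings. Theorem~\ref{thm:A} allows any non-degenerate noise whose variance has a bounded density. Theorem~\ref{thm:B}, the main result, treats Gaussian noise with an arbitrary finite variance measure $V$, provided that $V$ does not vanish faster than every power of the radius at almost every point. Conditioning on $V$ gives the same rate for multifractal and heavy-tailed fields. Neither theorem assumes any continuity of the variance.

The exponent in \eqref{eq:main} is optimal, and $\varepsilon$ cannot be set to zero. Theorem~\ref{thm:lower} shows that on a grid a small rapid oscillation of the variance imitates a change in $\alpha$, so that no estimator is uniformly $\sqrt N$-consistent. The extension of LAN to spatially varying scale, raised in the discussion of \cite{SW}, therefore requires regularity of the scale if it is to retain the rate. Gaussian likelihood itself can fail completely. By Theorem~\ref{thm:mle}, its profile estimator of $\alpha$ is inconsistent for the standard non-Gaussian Mat\'ern fields.

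Two difficulties arise in proving \eqref{eq:main}. The first is aliasing. The effect of a noise source on the data depends on its position relative to the nearest sites, and for irregular $V$ this dependence does not average out. The resulting bias has unknown coefficients, but it depends on the scale of analysis through powers determined by $\alpha$. We remove it by extrapolation across scales.

The second difficulty is concentration. A singular $V$ may put nearly all its mass in a few places, and an ordinary quadratic statistic then has few effective degrees of freedom. Each region must be divided by its own variance. That variance cannot be estimated consistently, and dividing by a noisy estimate normally creates a bias of order one. We use weights built from local maxima of polynomial-fit residuals. With high probability each maximum depends on the noise at only a few places. The noise can then be split into small clusters whose signs are independent of all the weights, and this removes the bias.

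\subsection*{Outline of the paper}
Section~\ref{sec:lit} reviews related work. Section~\ref{sec:model} introduces the model and the sampling assumption. Section~\ref{sec:est} defines the estimators and states their rates. Section~\ref{sec:limits} gives the lower bound and the inconsistency of Gaussian likelihood. Section~\ref{sec:families} treats standard noise families, and Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendices.

\section{Related literature}\label{sec:lit}

\subsection*{Stationary Gaussian models}
Joint estimation of scale and roughness by likelihood was studied for periodic fields in \cite[Section~6.7]{Stein} and \cite{Petit}. On regular grids in any dimension, \cite{SW} proves LAN and the limit $\sqrt N(\widehat\alpha-\alpha)\Rightarrow\mathcal N(0,2/v_\alpha)$, with an explicit $v_\alpha>0$. The general theory of \cite{Cas0,Cas} covers further covariance parameters, irregular designs and measurement error. Quadratic variations at irregular sites are analyzed in \cite{LSW}. All these results assume a stationary Gaussian field.

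\subsection*{Increment-based estimation and varying scale}
Estimating roughness by comparing quadratic variations at several scales goes back at least to \cite{IL,KW}. The closest rate result with unknown varying scale that we know is \cite{CHPP}. It gives a central limit theorem at rate $\sqrt N$ for Brownian semistationary processes in one dimension, with volatility that is H\"older continuous of order greater than $1/2$. We assume no continuity and allow the variance to be a singular measure. Unlike \cite{CHPP}, we require a random variance to be independent of the underlying Gaussian noise.

\subsection*{Non-Gaussian fields}
Mat\'ern fields driven by Laplace and normal inverse Gaussian noise were developed in \cite{Bolin,WB}. The limits of power variations of L\'evy-driven moving averages can depend on where the jumps fall within grid cells \cite{BLP,BPP}. The same mechanism underlies Theorem~\ref{thm:mle}. Gaussian likelihood is shown to be consistent in \cite{KKM} for a different non-Gaussian class, defined by series expansions on manifolds. Kriging beyond Gaussianity is studied in \cite{BA}.

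\subsection*{Techniques}
Iterated Richardson extrapolation with estimated exponents is used for bias correction in \cite{CDM}. Our quadrature rule is a standard local polynomial reproduction \cite[Chapter~3]{Wendland}. Describing a cluster of sources by its moments is the idea of multipole expansions \cite{GR}, and flipping clusters of signs is familiar from spin systems \cite{SwW}. The use of local maxima to make estimated weights independent of those signs is, to our knowledge, new.

\section{Moving-average fields and sampling assumptions}\label{sec:model}

The field is observed in $D=[0,1]^d$. We also write $D^+=[-1,2]^d$, $D_1=[\frac18,\frac78]^d$ and $D_0=[\frac13,\frac23]^d$. A \emph{noise} with finite variance measure $V$ on $D^+$ is a linear family of centered random variables $\int f\,d\Lambda$, $f\in L^2(V)$, with variances $\int f^2dV$, whose restrictions to disjoint Borel sets are independent. We consider
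\begin{equation}\label{eq:model}
 Y(x)=\mu(x)+\int_{D^+}g(x,y)\,\Lambda(dy),\qquad
 g(x,y)=\frac1{(2\pi)^d}\int e^{\mathrm i\omega\cdot(x-y)}a(y,\omega)\,d\omega .
\end{equation}
The smooth function $\mu$ may be random and may depend on $\Lambda$. It contains the trend and the effect of noise outside $D^+$. Throughout, $d/2<\alpha_-<\alpha_+$ and $A\ge1$ are fixed.

\begin{assumption}\label{ass:kernel}
We have $\alpha\in[\alpha_-,\alpha_+]$ and $\EE\|\mu\|_{C^k(D)}\le C_k$ for all $k$. The symbol satisfies $a(y,-\omega)=\overline{a(y,\omega)}$ and $|\partial_y^k\partial_\omega^la|\le C_{k,l}(1+|\omega|)^{-\alpha-|l|}$. There are functions $a_j(y,\omega)$, homogeneous of degree $-\alpha-j$ and of parity $(-1)^j$ in $\omega$, such that $|a_0(y,\omega)|\ge|\omega|^{-\alpha}/A$ and
\[
 \Bigl|\partial_y^k\partial_\omega^l\Bigl(a-\sum_{j<n}a_j\Bigr)\Bigr|\le C_{n,k,l}|\omega|^{-\alpha-n-|l|}
 \qquad\text{for all }n,k,l\text{ and }\omega\ne0 .
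\]
\end{assumption}

The main example is $a(y,\omega)=\{\kappa(y)^2+\omega^TH(y)\omega\}^{-\alpha/2}$, where $\kappa$ and the matrix $H$ are smooth, bounded with bounded derivatives, and uniformly positive. Its expansion is the binomial series. Constant $\kappa$ and $H=I$ give the Mat\'ern field. None of $\mu$, $a$ and $V$ is known to the statistician.

\begin{assumption}\label{ass:sites}
The sites $x_1,\dots,x_N\in D$ are deterministic or independent of $(\mu,\Lambda)$. With probability tending to one, every point of $D$ is within distance $AN^{-1/d}\log N$ of a site.
\end{assumption}

This holds for regular grids and for independent sites whose density is bounded below.

\section{Estimation from multiscale energies}\label{sec:est}

The estimators depend on tuning constants $\delta>0$ and $K,J,M\in\mathbb N$. Let $h$ and $R$ be the integer powers of two with
\[
 N^{-1/d}\log^2N\le h<2N^{-1/d}\log^2N,\qquad h^{-\delta}/2<R\le h^{-\delta}.
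\]
A \emph{$k$-cube} is a half-open dyadic cube of side $R^kh$. For a cube $B$, we write $sB$ for the concentric cube with side multiplied by $s$. Put $\ell=R^Kh$ and $L=R^{2K}h$.

Let $\cP$ be the space of polynomials of degree less than $M$. By Markov's polynomial inequality, a cube can be divided into a number of equal subcubes, depending only on $d$ and $M$, so that any choice of one point in each satisfies
\begin{equation}\label{eq:norming}
 \sup_{\text{cube}}|P|\le2\max_{\text{points}}|P|,\qquad P\in\cP .
\end{equation}
Divide each $0$-cube in $D$ in this way, retain one site per subcube, and discard the other sites. This is possible for large $N$ by Assumption~\ref{ass:sites}. By \eqref{eq:norming} and the Hahn--Banach theorem, the retained sites of each $0$-cube carry weights of total absolute value at most $2h^d$ that integrate $\cP$ exactly over that cube. Let $\sigma$ be the discrete signed measure formed by all these weights.

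Let $\cT$ be the space of real smooth functions, supported in the open unit ball, whose moments of order less than $M$ vanish. Write $\varphi_{\lambda,z}(x)=\lambda^{-d}\varphi((x-z)/\lambda)$. Fix a nonzero even $\varphi\in\cT$. The \emph{energy} at scale $\lambda$ with weight $w$ is
\[
 T_w(\lambda)=\int w(z)\Bigl(\int\varphi_{\lambda,z}\,Y\,d\sigma\Bigr)^2dz .
\]

\subsection{Extrapolation across scales}
To first order, $T_w(\lambda)$ is proportional to $\lambda^{2\alpha-d}$. Its relative bias is a combination of the powers $\lambda^{i-u\alpha}$ with $(u,i)$ in one of the sets
\[
 \cI_2=\bigl\{(u,i)\ne(0,0):u\in\{0,1,2\},\ i\in2\Z,\ |i|\le5J\bigr\},\qquad
 \cI_1=\{(u,i)\in\cI_2:i<d/2\}.
\]
Given one of these sets, $\cI$, and the numbers $T_n=T_w(2^n\ell)$, $0\le n\le|\cI|+1$, define
\[
 p_s(x)=\prod_{(u,i)\in\cI}\bigl(x-2^{2s-d+i-us}\bigr)=\sum_np_{s,n}x^n,\qquad
 \Phi(s)=\frac d2+\frac12\log_2\frac{\sum_np_{s,n}T_{n+1}}{\sum_np_{s,n}T_n}.
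\]
Start from $s_0=d/2+\frac12\log_2(T_1/T_0)$ and apply $\Phi$ a total of $\lceil\log_2N\rceil$ times. Call the result $\widehat\alpha(w,\cI)$, and set it to $\alpha_+$ if any step is undefined.

\begin{lemma}\label{lem:extrap}
Suppose that $|i-u\alpha|\ge c>0$ on $\cI$ and that, for some $c_0>0$,
\[
 T_n=c_0\,2^{n(2\alpha-d)}\Bigl\{1+\sum_{(u,i)\in\cI}\beta_{u,i}2^{n(i-u\alpha)}+\eta_n\Bigr\},
 \qquad|\beta_{u,i}|\le\beta,\quad|\eta_n|\le\eta .
\]
If $\beta$ and $\eta$ are small enough, then $|\widehat\alpha(w,\cI)-\alpha|\le C\eta+1/N$. The threshold and $C$ depend only on $c,d,J,\alpha_+$.
\end{lemma}

\begin{proof}
We have $|s_0-\alpha|\le C(\beta+\eta)$. For $s$ near $\alpha$, the number $p_s(2^{2\alpha-d})$ is bounded away from zero, while $p_s(2^{2\alpha-d+i-u\alpha})=O(|s-\alpha|)$ on $\cI$. Hence, for $j=0,1$,
\[
 \sum_np_{s,n}T_{n+j}=c_0\,2^{j(2\alpha-d)}p_s(2^{2\alpha-d})\{1+O(\beta|s-\alpha|+\eta)\}.
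\]
It follows that $|\Phi(s)-\alpha|\le\frac12|s-\alpha|+C\eta$. Iterating gives the claim.
\end{proof}

\subsection{Arbitrary noise distributions}
Fix a smooth $\chi_0\ge0$ that is supported in $D_1$ and equals one on $[0.3,0.7]^d$. Put $\widehat\alpha_1=\widehat\alpha(\chi_0,\cI_1)$. A general noise may vanish on $D$ with high probability, so a statement about all noises must refer to the realized variation
\[
 Q_N=\sum_{0\text{-cubes }q\subset D_0}\Lambda(q)^2 .
\]
The suprema below are over all models that satisfy the stated assumptions with the same constants.

\begin{theorem}\label{thm:A}
Suppose Assumptions~\ref{ass:kernel} and~\ref{ass:sites} hold and $V(dy)\le A\,dy$. For every $\varepsilon>0$ there are tuning constants, depending only on $d,\alpha_+,\varepsilon$, such that
\[
 \sup\PP\bigl(|\widehat\alpha_1-\alpha|>N^{-1/2+\varepsilon},\ Q_N\ge1/\log N\bigr)\longrightarrow0 .
\]
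\end{theorem}

No symmetry, no homogeneity and no moment beyond the second is required.

\subsection{Arbitrary variance measures}
We now drop the assumption that $V$ has a density.

\begin{assumption}\label{ass:thick}
The noise is Gaussian and $V(D^+)\le A$. For some exponent $A_0>0$, the set of $x\in D_0$ such that
\[
 V\{y:|y-x|\le s\}\ge s^{A_0}\qquad\text{for all }0<s\le1/A
\]
has Lebesgue measure at least $1/A$.
\end{assumption}

For a $2$-cube $I\subset D_1$, a union $W$ of such cubes, and a function $f$, put
\[
 \osc(f,I)=\min_{P\in\cP}\max_{x_i\in3I}|f(x_i)-P(x_i)|,\qquad O_W(f)=\max_{I\subset W}\osc(f,I).
\]
A \emph{block} is a $2K$-cube $B\subset[0.3,0.7]^d$. Let $\chi_B\ge0$ be a translate and dilate of one fixed smooth function, equal to one on $\frac32B$ and supported in $2B$. Define
\begin{equation}\label{eq:weights}
 S_B=\sum_{4\text{-cubes }W\subset5B}O_W(Y)^2,\qquad t=h^{A_0+2\alpha_+},\qquad
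 \widehat w=\sum_B\frac{\chi_B}{t+S_B}.
\end{equation}
Lemma~\ref{lem:extrap} does not apply to $\cI_2$ when $\alpha$ is an integer, so integer values are detected separately. Let $\bar\alpha=d/2+\log T_{\chi_0}(\ell)/(2\log\ell)$. If $\bar\alpha$ is within $(\log N)^{-1/2}$ of an integer, let $\widehat\alpha_2$ be that integer. Otherwise put $\widehat\alpha_2=\widehat\alpha(\widehat w,\cI_2)$.

\begin{theorem}\label{thm:B}
Suppose Assumptions~\ref{ass:kernel}, \ref{ass:sites} and~\ref{ass:thick} hold, and that $\alpha\in\Z$ or $\dist(\alpha,\Z)\ge1/A$. If $\alpha_-\le d$, suppose also that
\begin{equation}\label{eq:spread}
 \PP\bigl(\min\nolimits_i|x_i-y|\le s\bigr)\le ANs^d\qquad\text{for all }y\text{ and }s>0 .
\end{equation}
For every $\varepsilon>0$ there are tuning constants, depending only on $d,\alpha_+,A_0,\varepsilon$, such that
\[
 \sup\PP\bigl(|\widehat\alpha_2-\alpha|>N^{-1/2+\varepsilon}\bigr)\longrightarrow0 .
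\]
\end{theorem}

The estimator does not depend on $A$, so the rate holds at every fixed $\alpha\in[\alpha_-,\alpha_+]$. We do not claim uniformity as $\alpha$ approaches an integer. Condition \eqref{eq:spread} holds for a uniformly shifted grid and for independent sites with bounded density. Some such condition is needed when $\alpha\le d$: the kernel is then unbounded, and $Y$ need not be defined at a prescribed site.

\section{Limits of the Gaussian likelihood theory}\label{sec:limits}

In this section the sites form the regular grid with $N=n^d$ points in $D$. The field is $Y=(\kappa^2-\Delta)^{-\alpha/2}\Lambda$, with noise on all of $\R^d$ and with $\kappa>0$ known. We fix $\alpha_0\in(\alpha_-,\alpha_+)$ such that
\begin{equation}\label{eq:generic}
 \alpha_0\notin\Z\qquad\text{or}\qquad d\in\{2,3,4\}.
\end{equation}

\begin{theorem}\label{thm:lower}
For every sequence of estimators $\widetilde\alpha_N$ and all $C,c>0$,
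\[
 \liminf_{N\to\infty}\ \sup\PP\bigl(\sqrt N\,|\widetilde\alpha_N-\alpha|>C\bigr)\ge\tfrac12 ,
\]
where the supremum is over $\alpha\in[\alpha_0,\alpha_0+c]$ and Gaussian noises with variance density in $[1/2,2]$.
\end{theorem}

These models satisfy the hypotheses of Theorem~\ref{thm:A}, and $Q_N$ has mean bounded below and variance $O(h^d)$. Their minimax rate is therefore $N^{-1/2+o(1)}$, and it is strictly slower than $N^{-1/2}$.

\begin{theorem}\label{thm:mle}
Let $\alpha=\alpha_0$, and let $\Lambda$ be a centered homogeneous L\'evy noise with unit variance whose L\'evy measure has unbounded support. Let $\widehat\alpha_{\rm G}$ be the exponent that maximizes the Gaussian Mat\'ern likelihood over $[\alpha_-,\alpha_+]$ and over all positive values of the scale. There is $c>0$ such that
\[
 \liminf_{N\to\infty}\PP\bigl(|\widehat\alpha_{\rm G}-\alpha_0|>c\bigr)>0 .
\]
\end{theorem}

The covariance in Theorem~\ref{thm:mle} is correctly specified. The scale is profiled out without restriction, as is usual in practice, whereas \cite{SW} confines it to a compact set.

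The two approaches can be combined. Project the maximum likelihood estimator of \cite{SW} onto the interval $\widehat\alpha_1\pm N^{-1/2+2\varepsilon}$. For a stationary Gaussian Mat\'ern field, the projection is inactive with probability tending to one, so the efficient limit $\mathcal N(0,2/v_\alpha)$ is preserved. In the setting of Theorem~\ref{thm:A}, its error exceeds that of $\widehat\alpha_1$ by at most $N^{-1/2+2\varepsilon}$.

\section{Standard noise families}\label{sec:families}

\begin{proposition}
Suppose Assumptions~\ref{ass:kernel} and~\ref{ass:sites} hold.
\begin{enumerate}
\item[(i)] Let $\Lambda$ be a centered homogeneous L\'evy noise with finite variance that has a Gaussian component or an infinite L\'evy measure. Then $\widehat\alpha_1$ satisfies \eqref{eq:main}.
\item[(ii)] Let $\Lambda$ be Gaussian conditionally on a finite random measure $V$, with $(V,\mu,\Lambda)$ independent of the sites. Suppose that $\alpha>d$ or \eqref{eq:spread} holds, and that for some $A_1,c,C>0$,
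\[
 \PP\bigl(V\{y:|y-x|\le s\}<s^{A_1}\bigr)\le Cs^c,\qquad x\in D_0,\ 0<s<1 .
\]
Then $\widehat\alpha_2$, with $A_0=A_1+1$, satisfies \eqref{eq:main}.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), $Q_N$ has the law of a realized variance of the corresponding L\'evy process. It converges in law to the quadratic variation over an interval of length $3^{-d}$, which is almost surely positive. In (ii), the Borel--Cantelli lemma along $s=2^{-j}$ and Fubini's theorem show that Assumption~\ref{ass:thick} holds almost surely, with a random $A$. Apply Theorem~\ref{thm:B} conditionally on $V$ and use dominated convergence.
\end{proof}

Part (i) covers the normal inverse Gaussian and Laplace models of \cite{Bolin,WB}, including skewed ones. Part (ii) covers symmetric stable noise. It also covers noise modulated by subcritical Gaussian multiplicative chaos, whose ball masses have polynomially bounded negative moments \cite{RV}. Finally, by Lebesgue's differentiation theorem, Assumption~\ref{ass:thick} holds with $A_0=d+1$ and some $A$ for every finite $V$ that has a nonzero absolutely continuous part in $D_0$, whatever its singular part.

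\section{Discussion}\label{sec:disc}

The exponent $1/2$ in the rate for roughness does not depend on Gaussianity, on stationarity, or on any regularity of the variance. The exact rate $N^{-1/2}$ and the validity of Gaussian likelihood do depend on such assumptions.

Several questions remain open. We have not determined the subpolynomial factor between the upper and lower bounds. Theorem~\ref{thm:B} does not cover measures supported on a Cantor set of zero volume, and it treats integer exponents by rounding. Measurement error is not considered. The tuning constants used in the proofs are very large and we have not studied finite-sample behavior, so the estimators establish an attainable rate and would need further work for practical use.

\appendix
\part*{Appendices}

\section*{Standing setup}
In Appendices~\ref{app:A} and~\ref{app:B} we condition on the sites unless stated otherwise, and ``site'' means a retained site. We write $Y_\Gamma=\int_\Gamma g(\cdot,y)\Lambda(dy)$. The constant in $\lesssim$ may depend on the constants in the assumptions and on the tuning constants, but not on $N$. The symbol $c_*$ denotes a constant that depends \emph{only on $d$ and $\alpha_+$} and may change between occurrences. Bounds on random quantities hold with probability tending to one, uniformly over the models and simultaneously over the cubes involved.

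Constants are fixed in the order $K,\delta,\vartheta,J,M$. Here $K\ge5$ depends only on $d$ and $\alpha_+$, and $\delta<1/(4K)$ is small in terms of $\varepsilon$. The auxiliary exponent $\vartheta\in(0,\delta/3)$ depends only on $d$ and $\delta$, and is specified in Lemma~\ref{lem:control}.

A term is \emph{negligible}, written $\ngl$, if for any prescribed $p$ it is $O(h^p)$ once $J$ is large and $M$ is large in terms of $J$. This property survives multiplication by any power of $h^{-1}$ that does not depend on $J$ or $M$. There are only $O(h^{-d})$ cubes. By Markov's inequality, random terms indexed by cubes or pairs of cubes are therefore simultaneously negligible if their second moments are. Only finitely many such bounds are used, so one choice of $J$ and $M$ suffices.

Let $\cE=\sigma-\mathrm{Leb}|_D$ be the quadrature error. On each $0$-cube $q\subset D$ it annihilates $\cP$, and
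\begin{equation}\label{eq:quad}
 |\cE|(q)\le3h^d,\qquad\Bigl|\int_qf\,d\cE\Bigr|\lesssim h^{d+M}\sup_q|\nabla^Mf| .
\end{equation}

\section*{Roadmap of the proofs}
Appendix~\ref{app:A} expands the energy in terms of the moments of small pieces of the noise and proves Theorem~\ref{thm:A}. Appendix~\ref{app:B} chooses the pieces so that their signs are independent of the weights, shows that the weights control their moments, and proves Theorem~\ref{thm:B}. Appendix~\ref{app:C} is independent of the other two and proves Theorems~\ref{thm:lower} and~\ref{thm:mle}.

\section{Kernel bounds and the energy expansion}\label{app:A}

A smooth dyadic partition of unity in $\omega$ gives $g=\sum_{n\ge0}g_n$. Integration by parts shows that, for all $l$ and $m$,
\begin{equation}\label{eq:LP}
 |\partial_x^lg_n(x,y)|\lesssim2^{n(d-\alpha+|l|)}(1+2^n|x-y|)^{-m}.
\end{equation}
A source very close to a site can have a large effect. To record this, put
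\[
 g^{\rm hi}=\sum_{2^nh>1}g_n,\qquad b(y)=1+h^{d-\alpha}\max_i|g^{\rm hi}(x_i,y)|,\qquad V^\sharp(dy)=b(y)^2V(dy).
\]

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(a)] For all $l$, $|\partial_x^lg(x,y)|\lesssim|x-y|^{-d-|l|}$. If $|l|\ge\alpha_+$, then $|\partial_x^lg(x,y)|\lesssim|x-y|^{\alpha-d-|l|}$. Also $|g(x_i,y)|\lesssim h^{-d}b(y)$ and $\int|g(x,y)|\,dx\lesssim1$.
\item[(b)] For every cube of side $s\in[h,1]$ there is a polynomial $P_y$ of degree less than $\lceil\alpha_+\rceil$, continuous in $y$, such that $|g(\cdot,y)-P_y|$ is $\lesssim s^\alpha h^{-d}b(y)$ at the sites in the cube and has integral $\lesssim s^\alpha$ over the cube.
\item[(c)] For every $0$-cube $q$, $\int_qb^2dy\lesssim h^d$. If $\alpha_->d$, then $b\lesssim1$. Under \eqref{eq:spread}, the expectation of $b(y)^2$ over the sites is $\lesssim\log^{2d}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
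Part (a) follows by summing \eqref{eq:LP}. For (b), let $P_y$ be the Taylor polynomial of $\sum_{2^ns\le1}g_n(\cdot,y)$ at the center of the cube. The Taylor remainder is $\lesssim s^{\alpha-d}$. The terms with $1/s<2^n\le1/h$ sum to $O(s^\alpha h^{-d})$, the rest is $g^{\rm hi}$, and $\int|g_n|\,dx\lesssim2^{-n\alpha}$.

For (c), let $\rho(y)$ be the distance from $y$ to the sites. Then
\[
 b(y)\lesssim1+\sum_{2^nh>1}(2^nh)^{d-\alpha}(1+2^n\rho(y))^{-d},
\]
which is bounded if $\alpha_->d$. The mean square of the last factor is $\lesssim(2^nh)^{-d}$ for $y$ uniform on $q$. Under \eqref{eq:spread} it is $\lesssim N2^{-nd}\lesssim(2^nh)^{-d}\log^{2d}N$. Minkowski's inequality and $\alpha_->d/2$ finish the proof.
\end{proof}

In both Theorem~\ref{thm:A} and Theorem~\ref{thm:B} we may therefore assume that
\begin{equation}\label{eq:total}
 V^\sharp(D^+)\le\log^{2d+1}N,\qquad\max_i|Y(x_i)|\le h^{-c_*}.
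\end{equation}
The next lemma describes the response to a single source.

\begin{lemma}\label{lem:response}
Let $\varphi\in\cT$, $z\in D_1$ and $y,y_0\in D^+$. Suppose that $|y-y_0|\le r$, $h\le r$ and $rh^{-\vartheta}\le\lambda\le h^{1/2}$. Put $v=(y_0-z)/\lambda$ and $e_k(y)=\int(x-y_0)^kg(x,y)\,\cE(dx)$. Then $|e_k(y)|\lesssim h^\alpha r^{|k|}b(y)$ for $|k|<J$, and
\begin{multline}\label{eq:response}
 \lambda^{d-\alpha}\int\varphi_{\lambda,z}\,g(\cdot,y)\,d\sigma\\
 =\sum_{|k|<J}\Bigl\{\frac{(y-y_0)^k}{\lambda^{|k|}}\sum_{j<2J}\lambda^j\psi_{k,j}(v)
 +\frac{e_k(y)}{\lambda^{\alpha+|k|}}\frac{\partial^k\varphi(v)}{k!}\Bigr\}+\ngl\cdot b(y).
\end{multline}
The functions $\psi_{k,j}$ depend on $y_0$ and linearly on $\varphi$, but not on $y,z,\lambda$. They satisfy $|\psi_{k,j}(v)|\lesssim(1+|v|)^{-M/2}$, and $\widehat\psi_{k,0}(\omega)=(\mathrm i\omega)^ka_0(y_0,\omega)\widehat\varphi(\omega)/k!$. If $\varphi$ is even, then $\psi_{k,j}$ has parity $(-1)^{|k|+j}$.
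\end{lemma}

\begin{proof}
\emph{The bound on $e_k$.} There are boundedly many $0$-cubes within distance $h$ of $y$. On each of them subtract $(x-y_0)^kP_y\in\cP$. By Lemma~\ref{lem:kernel}(b), they contribute $\lesssim h^\alpha r^{|k|}b(y)$. By \eqref{eq:quad} and Lemma~\ref{lem:kernel}(a), a cube at distance $s\ge h$ contributes
\[
 \lesssim h^{d+M}(r+s)^{|k|}s^{\alpha-d-M}\lesssim h^\alpha r^{|k|}(s/h)^{|k|+\alpha-d-M}.
\]
For large $M$, these contributions sum to $O(h^\alpha r^{|k|})$.

\emph{The integral against Lebesgue measure.} Since $|\widehat\varphi(\omega)|\lesssim|\omega|^M$, Assumption~\ref{ass:kernel} gives
\[
 \lambda^{d-\alpha}\int\varphi_{\lambda,z}(x)g(x,y)\,dx=\sum_{j<J}\lambda^j\Psi_j\Bigl(y,\frac{y-z}\lambda\Bigr)+O(\lambda^J),
\]
where $\Psi_j(y,\cdot)$ has Fourier transform $a_j(y,-\omega)\widehat\varphi(\omega)$. For large $M$, integration by parts shows that all derivatives of $\Psi_j$ are $\lesssim(1+|v|)^{-M/2}$. Expand $\Psi_j(y_0+\lambda\zeta,v+\zeta)$ to order $J$ in $\zeta=(y-y_0)/\lambda$. The remainder is $O(h^{\vartheta J})$. The coefficient of $\zeta^k$ is a combination of the terms $\lambda^{|k'|}\partial_y^{k'}\partial_v^{k-k'}\Psi_j(y_0,v)$. Collecting powers of $\lambda$ defines the $\psi_{k,j}$ and gives their stated properties.

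\emph{The integral against $\cE$.} The Taylor polynomial of $\varphi_{\lambda,z}$ at $y_0$, of degree less than $J$, produces the terms containing $e_k$. Let $F$ be the Taylor remainder. On $D$ we have
\[
 |F(x)|\lesssim\lambda^{-d}(|x-y_0|/\lambda)^J,\qquad|\partial^lF|\lesssim\lambda^{-d-J-|l|}.
\]
Put $s=(r\lambda)^{1/2}$. The $0$-cubes within distance $s$ of $y$ contribute $\lesssim h^{-2d}h^{\vartheta J/2}b(y)$ to $\int Fg\,d\cE$. By \eqref{eq:quad}, the others contribute $\lesssim\lambda^{-d-J}s^{-d}(h/s)^M\le h^{-2d-J+\vartheta M/2}$. Both bounds are of the form $\ngl\cdot b(y)$.
\end{proof}

Let $\Gamma$ be a union of $0$-cubes within distance $r$ of a base point $y_\Gamma$. Taking $y_0=y_\Gamma$, define its \emph{moments} and its \emph{size} by
\begin{gather*}
 m_k(\Gamma)=\int_\Gamma(y-y_\Gamma)^k\Lambda(dy),\qquad e_k(\Gamma)=\int_\Gamma e_k(y)\Lambda(dy),\\
 \|\Gamma\|_r=\sum_{|k|<J}\bigl\{r^{-|k|}|m_k(\Gamma)|+r^{-\alpha-|k|}|e_k(\Gamma)|\bigr\}.
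\end{gather*}
The size decreases in $r$, and it is subadditive over disjoint unions with a common base point. By the binomial theorem, it changes by a bounded factor when the base point moves by $O(r)$. For deterministic $\Gamma$ we have $\EE\|\Gamma\|_r^2\lesssim V^\sharp(\Gamma)$. From now on $\|\Gamma\|$ means $\|\Gamma\|_r$ with $r=R^4h$.

\begin{lemma}\label{lem:energy}
Partition $D^+$, possibly at random, into unions $\Gamma$ of $0$-cubes, each within distance $R^4h$ of a base point $y_\Gamma$ that is the center of a $0$-cube. Let $\chi$ be $\chi_0$ with $L_\chi=1$, or $\chi_B$ with $L_\chi=L$. For $\lambda=2^n\ell$ and $0\le n\le|\cI_2|+1$,
\begin{equation}\label{eq:energy}
 \frac{T_\chi(\lambda)}{\lambda^{2\alpha-d}}
 =\sum_\Gamma c_\Gamma\chi(y_\Gamma)\Lambda(\Gamma)^2
 +\sum_{(u,i)\in\cI_2\cup\{(0,0)\}}c_{u,i}2^{n(i-u\alpha)}
 +\sum_{\Gamma\ne\Gamma'}H^\chi_{\Gamma\Gamma'}(\lambda)+\ngl .
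\end{equation}
The coefficients do not depend on $n$. They satisfy $1\lesssim c_\Gamma\lesssim1$ and
\[
 |c_{u,i}|\lesssim\min\bigl\{R^{(4-K)/2},(\ell/L_\chi)^i\bigr\}\sum_{y_\Gamma\in\supp\chi}\|\Gamma\|^2 .
\]
The term $H^\chi_{\Gamma\Gamma'}$ is bilinear in the moments of $\Gamma$ and $\Gamma'$, with coefficients determined by the base points, and
\[
 |H^\chi_{\Gamma\Gamma'}|\lesssim\|\Gamma\|\,\|\Gamma'\|\,(1+|y_\Gamma-y_{\Gamma'}|/\ell)^{-d}.
\]
For $\chi=\chi_B$, it is negligible unless both base points lie in $3B$.
\end{lemma}

\begin{proof}
By \eqref{eq:quad} and the vanishing moments, $\int\varphi_{\lambda,z}\mu\,d\sigma$ is negligible. Integrate \eqref{eq:response} against $\Lambda$ over $\Gamma$, with $y_0=y_\Gamma$, and call the integral of the explicit sum $X_\Gamma(v)$. Then $|X_\Gamma(v)|\lesssim\|\Gamma\|(1+|v|)^{-M/2}$. The remainder is a sum of terms indexed by a $0$-cube and a base point. Each has negligible mean square in $L^2(dz)$, so the total is negligible for every partition at once. In the same way, $\sum_\Gamma\|\Gamma\|\le h^{-c_*}$. Thus the left side of \eqref{eq:energy} equals $\sum_{\Gamma,\Gamma'}H^\chi_{\Gamma\Gamma'}+\ngl$, where
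\[
 H^\chi_{\Gamma\Gamma'}=\lambda^{-d}\int\chi(z)\,X_\Gamma\Bigl(\frac{y_\Gamma-z}\lambda\Bigr)X_{\Gamma'}\Bigl(\frac{y_{\Gamma'}-z}\lambda\Bigr)dz .
\]
The claims about these terms follow from the decay of $X_\Gamma$.

In $H^\chi_{\Gamma\Gamma}=\int\chi(y_\Gamma-\lambda v)X_\Gamma(v)^2dv$, expand $\chi$ at $y_\Gamma$ to order $J$. The remainder is $\lesssim(\ell/L_\chi)^J\|\Gamma\|^2$, which is negligible. Each remaining term contains a derivative $\partial^l\chi(y_\Gamma)$ and two terms of $X_\Gamma$. Let these have indices $(k,j)$ and $(k',j')$, where $j=0$ for a term containing $e_k$, and let $u$ of the two contain an $e_k$. The term is then a multiple of $\lambda^{i-u\alpha}$, with
\[
 i=|l|+j+j'-|k|-|k'| .
\]
Its integrand has parity $(-1)^i$, so it vanishes unless $i$ is even. At $\lambda=\ell$ it is
\[
 \lesssim\|\Gamma\|^2(\ell/L_\chi)^{|l|+j+j'}R^{(4-K)(|k|+|k'|+u\alpha)} .
\]
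The term in which $u$ and all indices vanish is $c_\Gamma\chi(y_\Gamma)\Lambda(\Gamma)^2$, with $c_\Gamma=\int\psi_{0,0}^2$. All other terms obey the stated bound, because $\ell/L_\chi\le R^{-K}$ and $\alpha>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:energy} with $\chi=\chi_0$ to the partition into $0$-cubes. Their moment vectors are independent and centered, and $\EE\|q\|^2\lesssim h^d$ by Lemma~\ref{lem:kernel}(c). Hence $\sum_q\|q\|^2\le\log N$. The terms $H_{qq'}$ for different unordered pairs are uncorrelated, so
\[
 \EE\Bigl(\sum_{q\ne q'}H_{qq'}\Bigr)^2\lesssim h^{2d}\sum_{q,q'}(1+|y_q-y_{q'}|/\ell)^{-2d}\lesssim\ell^d .
\]
The off-diagonal sum and the coefficients $c_{u,i}$ with $i\ge d/2$ are therefore $\lesssim\ell^{d/2}\log N$. On the event $Q_N\ge1/\log N$, the first sum in \eqref{eq:energy} is $\gtrsim1/\log N$. Absorb $c_{0,0}$ into it.

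On $\cI_1$ we have $|i-u\alpha|\ge\min(2,\alpha_--d/2)$. Lemma~\ref{lem:extrap} applies with $\beta\lesssim R^{-1/2}\log^2N$ and $\eta\lesssim\ell^{d/2}\log^2N$. Since $\ell\le h^{1-K\delta}$, the result follows for small $\delta$.
\end{proof}

\section{Local weights and sign symmetry}\label{app:B}

The hypotheses of Theorem~\ref{thm:B} are in force. Until its proof, we assume that $\dist(\alpha,\Z)\ge1/A$. We multiply $\osc$ by $h^{d-\alpha}$ and $t$ by $h^{2(d-\alpha)}$, and keep the same notation. This multiplies $\widehat w$ by a constant and does not change the estimator. Now $h^{A_0+c_*}\le t\le h^{A_0}$. We call $3$-cubes \emph{cells} and $4$-cubes in $D_1$ \emph{windows}, and write $O_W=O_W(Y)$.

\subsection{Local estimates}

\begin{lemma}\label{lem:osc}
Let $q$ be a $0$-cube, $I\subset D_1$ a $2$-cube, $z\in I$, $\varphi\in\cT$ and $h^{1-\vartheta}\le\lambda\le R^2h$.
\begin{enumerate}
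\item[(a)] We have $\|q\|+\osc(Y_q,I)\lesssim R^{c_*}V^\sharp(q)^{1/2}$.
\item[(b)] The term $\osc(\mu,I)$ is negligible. So is $\osc(Y_q,I)$ if $\dist(q,I)\ge R^3h$, and so is $\int\varphi_{\lambda,z}g(\cdot,y)\,d\sigma$ if $|y-z|\ge\lambda h^{-\vartheta}$.
\item[(c)] For every $f$, $\lambda^{d-\alpha}|\int\varphi_{\lambda,z}f\,d\sigma|\lesssim R^{2d}\osc(f,I)+\ngl\cdot\max_i|f(x_i)|$.
\end{enumerate}
In particular, every block satisfies
\begin{equation}\label{eq:Supper}
 S_B\lesssim R^{c_*}V^\sharp(7B)+\ngl .
\end{equation}
\end{lemma}

\begin{proof}
For (a), subtract from $Y_q$ the polynomial $\int_qP_y\,\Lambda(dy)$, with $P_y$ from Lemma~\ref{lem:kernel}(b) for the cube $3I$. The normalized residuals and moments are polynomially many Gaussian variables, each with standard deviation $\lesssim R^{2\alpha}V^\sharp(q)^{1/2}$. A union bound gives (a).

For (b), subtract Taylor polynomials in $\cP$ and use Lemma~\ref{lem:kernel}(a), together with \eqref{eq:quad} in the last case. Each bound is at most $h^{\vartheta M-c_*}$.

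For (c), let $P$ attain the minimum in $\osc(f,I)$. Since $\int|\varphi_{\lambda,z}|\,d|\sigma|\lesssim1$, the function $f-P$ gives the first term. By \eqref{eq:norming}, $\sup_{3I}|P|\le4\max_i|f(x_i)|$. Finally, $\int\varphi_{\lambda,z}P\,d\sigma=\int\varphi_{\lambda,z}P\,d\cE$, which is $\lesssim\lambda^{-d}(h/\lambda)^M\sup_{3I}|P|$.

Summing (a) over $q\subset3W$ and (b) over the other $q$ gives $O_W\lesssim R^{c_*}V^\sharp(3W)^{1/2}+\ngl$. This implies \eqref{eq:Supper}.
\end{proof}

The next lemma shows that the moments of an isolated group of sources can be read off from the data.

\begin{lemma}\label{lem:dual}
For $y_0\in D_1$ and small $\lambda$, the linear map
\[
 \varphi\longmapsto\Bigl(\sum\nolimits_{j<2J}\lambda^j\psi_{k,j}(0),\ \partial^k\varphi(0)/k!\Bigr)_{|k|<J}
\]
has a uniformly bounded right inverse with values in a fixed finite-dimensional subspace of $\cT$.
\end{lemma}

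\begin{proof}
First take $\lambda=0$. If the map on $\cT$ were not onto, there would be polynomials $P_1,P_2$, not both zero, such that
\[
 \int\{P_1(\omega)a_0(y_0,\omega)+P_2(\omega)\}\widehat\varphi(\omega)\,d\omega=0,\qquad\varphi\in\cT .
\]
The function in braces is a finite sum of homogeneous components. Since $\alpha\notin\Z$, those coming from $P_1$ and from $P_2$ have different degrees. The space $\cT$ is invariant under $\widehat\varphi\mapsto\widehat\varphi(s\,\cdot)$ for $0<s\le1$, so each component satisfies the identity separately. By homogeneity, each then annihilates all dilates of elements of $\cT$. These include $\Delta^Mf$ for every $f\in C_c^\infty(\R^d)$. Every component therefore vanishes away from the origin, which is a contradiction.

Surjectivity is witnessed by finitely many functions and persists under small perturbations. The pair $(\alpha,a_0(y_0,\cdot))$ ranges in a compact set on which the preceding argument applies, and the terms with $j\ge1$ are $O(\lambda)$. A finite covering completes the proof.
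\end{proof}

Put $K_0=3^d\lceil(d+2)/\delta\rceil$. In each window $W$, call the $K_0$ $1$-cubes with the largest $V^\sharp$-mass \emph{heavy}, and let $v_W$ be the smallest of these masses. Here and below, ties are broken by a fixed rule. A $0$-cube $q\subset W$ outside the heavy cubes is \emph{light}, and it satisfies $V^\sharp(q)\le v_W$. These notions are used only in the proof.

\begin{lemma}\label{lem:smallball}
Every window satisfies $v_W^{1/2}\lesssim R^{c_*}O_W+\ngl$.
\end{lemma}

\begin{proof}
Fix a $0$-cube $q\subset W$ with center $y_0$. We define boundedly many linear functionals. Take $\lambda=R^{1/2}h$. By Lemmas~\ref{lem:dual} and~\ref{lem:response}, there is a functional $F_0(f)=\lambda^{d-\alpha}\int\varphi_{\lambda,y_0}f\,d\sigma$ such that
\[
 F_0(g(\cdot,y))=1+\ngl\cdot b(y),\qquad y\in q .
\]
Next fix a $0$-cube $q'\subset5q\setminus3q$, and let $\Pi f\in\cP$ be the least-squares fit to $f$ at the sites of $q'$. For each site $x_i\in3q$ put $F_i(f)=h^{d-\alpha}(f-\Pi f)(x_i)$. By \eqref{eq:norming}, $\sup_{5q}|\Pi f|\lesssim\max_{x_j\in q'}|f(x_j)|$.

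By \eqref{eq:LP}, $|g^{\rm hi}(x,y)|\lesssim h^{\alpha-d}$ when $|x-y|\ge h$, and $g-g^{\rm hi}$ is within $O(h^{\alpha-d})$ of an element of $\cP$ on $5q$. For $y\in q$ we thus have $F_i(g(\cdot,y))=h^{d-\alpha}g^{\rm hi}(x_i,y)+O(1)$, and hence $b(y)\lesssim1+\max_{i\ne0}|F_i(g(\cdot,y))|$. Together with the property of $F_0$, this gives
\[
 b(y)^2\lesssim\sum_FF(g(\cdot,y))^2,\qquad y\in q .
\]
So one of the functionals satisfies $\int_qF(g(\cdot,y))^2V(dy)\gtrsim V^\sharp(q)$.

Choose $K_0/3^d$ heavy cubes $U\subset W$ for which the cubes $3U$ are disjoint. Each contains a $0$-cube $q$ with $V^\sharp(q)\ge R^{-d}v_W$. Let $F_U$ be the corresponding functional. The variables $F_U(Y_{3U})$ are independent and Gaussian, with variances $\gtrsim R^{-d}v_W$. The probability that all of them are smaller than $1/R$ times their standard deviation is at most $R^{-K_0/3^d}\le h^{d+1}$, so a union bound over windows applies.

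Finally, $F_U(Y)=F_U(Y_{3U})+\ngl$ and $|F_U(Y)|\lesssim R^{2d}O_W+\ngl$. For $F_0$ this follows from Lemma~\ref{lem:osc}(b,c) and \eqref{eq:total}. For $F_i$ it follows from Taylor's theorem and the definition of $\osc$, because $F_i$ annihilates $\cP$ and uses only sites in $5q$.
\end{proof}

\subsection{Clusters with independent signs}
Attach independent uniform signs $\xi_E$ to the cells $E\subset D^+$, independently of everything else. Let $\Lambda'$ equal $\xi_E\Lambda$ on $E$. By symmetry, $\Lambda'$ has the law of $\Lambda$ and is independent of the signs. Moreover, $\Lambda=\xi_E\Lambda'$ on $E$.

Given $\Lambda'$, the variable $O_E(Y_{3E})$ is a function of $3^d$ signs. Call its maximum over those signs the \emph{potential} of $E$. In each window, \emph{mark} the $\lceil\log^2N\rceil$ cells with the largest potential and all cells that contain a heavy cube. For every marked cell $E$, join together the cells of $3E$. The \emph{clusters} are the classes of the equivalence relation that this generates. They partition $D^+$ and are determined by $\Lambda'$. Define
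\[
 O_W^\flat=\max_{E\subset W\text{ marked}}O_E(Y_{3E}),\qquad S_B^\flat=\sum_{W\subset5B}(O_W^\flat)^2 .
\]
Let $\mathcal F$ be the $\sigma$-field generated by $\Lambda'$ and the products $\xi_E\xi_{E'}$ for cells in the same cluster. The base point of a cluster is the center of its first $0$-cube in a fixed ordering.

\begin{lemma}\label{lem:flip}
For large $N$, every cluster has diameter less than $R^4h$. Conditionally on $\mathcal F$, the moment vectors of the clusters are fixed vectors multiplied by independent uniform signs. The variables $O_W^\flat$ are $\mathcal F$-measurable, and $O_W=O_W^\flat+\ngl$.
\end{lemma}

\begin{proof}
There are $O(\log^2N)$ marked cells in $3W$. A chain of overlapping cubes $3E$ that starts in $W$ therefore stays within $O(R^3h\log^2N)=o(R^4h)$ of its starting point. This proves the first claim.

The signs of one representative cell from each cluster are independent, uniform and independent of $\mathcal F$. This proves the second claim. For marked $E$, the cube $3E$ lies in a single cluster, and $\osc(-f,I)=\osc(f,I)$. Hence $O_W^\flat$ is $\mathcal F$-measurable.

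Among the $\lceil\log^2N\rceil$ cells of largest potential in $W$, at least $3^{-d}\log^2N$ have disjoint cubes $3E$. Given $\Lambda'$, each of them attains its potential with probability at least $2^{-3^d}$, independently of the others. With probability at least $1-e^{-c\log^2N}$, one of them does so. Its value then dominates the potential of every unmarked cell of $W$, so that
\[
 O_W^\flat=\max_{E\subset W}O_E(Y_{3E}).
\]
A union bound covers all windows. By Lemma~\ref{lem:osc}(b), $O_E(Y_{3E})=O_E(Y)+\ngl$.
\end{proof}

The variable $S_B$ may be far smaller than $V(B)$, since a few dominant sources can be small or can cancel by chance. It nevertheless controls the realized moments.

\begin{lemma}\label{lem:control}
For every block $B$, the clusters $\Gamma$ satisfy $\sum_{y_\Gamma\in3B}\|\Gamma\|^2\lesssim R^{c_*}(t+S_B^\flat)$.
\end{lemma}

\begin{proof}
We first divide the heavy cubes into isolated groups. Link two of their centers if the distance between them is at most $R^2h$. A connected component has at most $K_1=2^dK_0$ members. Otherwise, $K_1+1$ heavy cubes would lie in a set of diameter $O(R^2h)$, which meets at most $2^d$ windows. Put
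\[
 \gamma=R^{1/(2K_1^2+4)},\qquad s_j=\gamma^{2j+1}Rh,\qquad\vartheta=\delta/(2K_1^2+5).
\]
Then $\gamma/2\ge h^{-\vartheta}$ for large $N$, and $s_j\le R^2h$ for $j\le K_1^2+1$. For each component, some interval $(s_j,s_{j+1}]$ with $0\le j\le K_1^2$ contains none of its pairwise distances. Being within distance $s_j$ is then an equivalence relation on the component. A \emph{group} $G$ is the union of the heavy cubes in one class, with one of their centers as base point $y_G$.

Put $\lambda=\gamma s_j$. The group lies within $2\lambda/\gamma$ of $y_G$, and all other heavy cubes are at distance at least $\gamma\lambda/2$ from $y_G$. Groups do not depend on the noise. Each lies in a single cluster, because the cell containing $y_G$ is marked.

Let $W$ be the window containing $y_G$, and suppose that $3W\subset D_1$. By Lemmas~\ref{lem:response} and~\ref{lem:dual}, there are boundedly many test functions $\varphi$ such that
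\[
 \|G\|\le\|G\|_\lambda\le\sum_\varphi\lambda^{d-\alpha}\Bigl|\int\varphi_{\lambda,y_G}Y_G\,d\sigma\Bigr|+\ngl .
\]
Write $Y_G=Y-\mu-\sum_{q\not\subset G}Y_q$. By Lemma~\ref{lem:osc}(c), $Y$ contributes $\lesssim R^{2d}O_W+\ngl$. The function $\mu$ and the cubes at distance at least $\gamma\lambda/2$ from $y_G$ contribute negligibly. The remaining cubes are light, lie in $3W$, and number at most $R^{c_*}$. Lemmas~\ref{lem:osc}(a,c) and~\ref{lem:smallball} bound their contributions, and we obtain
\[
 \|G\|\lesssim R^{c_*}\max_{W'\subset3W}O_{W'}+\ngl .
\]
The same two lemmas give $\|q\|\lesssim R^{c_*}O_W+\ngl$ for light $q\subset W$.

A cluster is a disjoint union of at most $R^{c_*}$ groups and light cubes. Hence $\|\Gamma\|\lesssim R^{c_*}\max_{W'\subset5W}O_{W'}+\ngl$ whenever $y_\Gamma\in W\subset3B$. Each window contains at most $R^d$ base points. Square, sum over $W\subset3B$, and apply Lemma~\ref{lem:flip}.
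\end{proof}

\begin{lemma}\label{lem:signal}
The clusters satisfy
\[
 \sum_B\frac1{t+S_B^\flat}\sum_\Gamma\chi_B(y_\Gamma)\Lambda(\Gamma)^2\gtrsim R^{-c_*}L^{-d}.
\]
\end{lemma}

\begin{proof}
By Assumption~\ref{ass:thick}, there are $\gtrsim L^{-d}$ blocks within $O(L)$ of $D_0$ that have $V(B)\gtrsim h^{A_0}$. Starting from any of them, move to a block in $7B$ with more than twice the mass, as long as one exists. Since $V(D^+)\le A$, this stops after $O(\log N)$ steps, within $O(L\log N)=o(1)$ of the start. There are thus $\gtrsim L^{-d}/\log^dN$ blocks with $V(B)\gtrsim h^{A_0}$ and $V(7B)\lesssim V(B)$.

By Lemma~\ref{lem:kernel}(c) and Markov's inequality over the sites, at least half of these blocks also have $V^\sharp(7B)\le RV(B)$. Keep a fixed proportion of those for which the cubes $3B$ are disjoint. By \eqref{eq:Supper} and Lemma~\ref{lem:flip}, the kept blocks satisfy $t+S_B^\flat\lesssim R^{c_*}V(B)$.

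A nonnegative quadratic form in independent Gaussian variables or signs has second moment at most three times its squared mean. By the Paley--Zygmund inequality, it is at least half its mean with probability at least $1/12$. We apply this twice. First, the forms $\sum_{E\subset B}\Lambda'(E)^2$ are independent over the kept blocks and have means $V(B)$. Second, given $\Lambda'$, the forms $\sum_{\Gamma\cap B\ne\emptyset}\Lambda(\Gamma)^2$ are independent over the kept blocks and have means at least $\sum_{E\subset B}\Lambda'(E)^2$. By Chebyshev's inequality, a proportion at least $1/200$ of the kept blocks therefore satisfy
\[
 \sum_{\Gamma\cap B\ne\emptyset}\Lambda(\Gamma)^2\ge V(B)/4 .
\]
For these clusters $\chi_B(y_\Gamma)=1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first treat $\bar\alpha$, for any $\alpha$. Apply Lemma~\ref{lem:energy} with $\chi_0$ and the partition into $0$-cubes. Up to a negligible term, $\ell^{d-2\alpha}T_{\chi_0}(\ell)$ equals the nonnegative Gaussian quadratic form $X=\sum_{q,q'}H_{qq'}$. Its mean is $\sum_qc_q\chi_0(y_q)V(q)+o(1)$ by \eqref{eq:total}, and this is bounded above and below by Assumption~\ref{ass:thick}. Moreover,
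\[
 \PP(X\le x\EE X)\le e\,\EE e^{-X/(x\EE X)}\le e(1+2/x)^{-1/2}.
\]
Hence $1/\log N\le X\le\log N$ and $|\bar\alpha-\alpha|\lesssim\log\log N/\log N$. If $\alpha\in\Z$, it follows that $\widehat\alpha_2=\alpha$. If $\dist(\alpha,\Z)\ge1/A$, it follows that $\widehat\alpha_2=\widehat\alpha(\widehat w,\cI_2)$, and we turn to that case.

Replacing $S_B$ by $S_B^\flat$ in \eqref{eq:weights} changes the energies negligibly. Apply Lemma~\ref{lem:energy} to the clusters and to each $\chi_B$, divide by $t+S_B^\flat$, and sum over the $O(L^{-d})$ blocks. By Lemma~\ref{lem:signal}, the principal term is $\gtrsim R^{-c_*}L^{-d}$. By Lemma~\ref{lem:control}, the coefficient of each $2^{n(i-u\alpha)}$ is $\lesssim R^{c_*-K/2}L^{-d}$. Up to a negligible term, the off-diagonal sum is
\[
 \Xi=\sum_{\Gamma\ne\Gamma'}\ \sum_{B:\,y_\Gamma,y_{\Gamma'}\in3B}\frac{H^{\chi_B}_{\Gamma\Gamma'}}{t+S_B^\flat}.
\]
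By Lemma~\ref{lem:flip}, given $\mathcal F$ this is a quadratic form in independent signs, with fixed coefficients and no diagonal. Each pair of clusters occurs in at most $3^d$ blocks. Therefore, by Lemma~\ref{lem:control},
\[
 \EE(\Xi^2\mid\mathcal F)\lesssim\sum_B\biggl(\frac{\sum_{y_\Gamma\in3B}\|\Gamma\|^2}{t+S_B^\flat}\biggr)^2\lesssim R^{c_*}L^{-d}.
\]
The conditional Chebyshev inequality gives $|\Xi|\lesssim R^{c_*}L^{-d/2}$.

On $\cI_2$ we have $|i-u\alpha|\ge1/A$. Absorb the $(0,0)$ coefficient into the principal term. Lemma~\ref{lem:extrap} then applies with
\[
 \beta\lesssim R^{c_*-K/2},\qquad\eta\lesssim R^{c_*}L^{d/2}=R^{c_*+Kd}h^{d/2}.
\]
Since $c_*$ depends only on $d$ and $\alpha_+$, we may fix $K>2c_*$, so that $\beta\to0$. Choosing $\delta$ with $\delta(c_*+Kd)<d\varepsilon$ completes the proof.
\end{proof}

\section{Regular grids}\label{app:C}

In this appendix $\alpha=\alpha_0$, and $h=1/(n-1)$ is the mesh of the grid. Integrals in $\theta$ are over $[-\pi,\pi]^d$ with normalized Lebesgue measure. Let $\mathsf T(f)$ be the $N\times N$ matrix with entries $\int e^{\mathrm i(j-j')\cdot\theta}f$, where $j,j'\in\{0,\dots,n-1\}^d$. Put $\varrho_k=\kappa^2h^2+|\theta+2\pi k|^2$ and
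\[
 f_{h,s}(\theta)=\sum_{k\in\Z^d}\varrho_k^{-s},\qquad
 G_h(\theta,u)=\sum_{k\in\Z^d}\varrho_k^{-\alpha/2}e^{-\mathrm i(\theta+2\pi k)\cdot u}.
\]
The second series converges locally in $L^2(du)$. Setting $h=0$ defines the limits $f_{0,s}$ and $G_0$. Let $r=\partial_s\log f_{0,s}|_{s=\alpha}$, which is the score symbol of \cite{SW}. Separating the term $k=0$ shows that
\begin{equation}\label{eq:logder}
 -C\le\partial_s\log f_{h,s}\le C(1+|\log\varrho_0|),\qquad\varrho_0^{-s}\le f_{h,s}\le C\varrho_0^{-s},
\end{equation}
and that $r$ is even, square integrable and unbounded.

The Mat\'ern kernel satisfies $g(hj,hu)=h^{\alpha-d}\int e^{\mathrm ij\cdot\theta}G_h(\theta,u)$. Suppose the noise has variance density $v(y/h)$, with $v$ bounded and $\Z^d$-periodic. By Parseval's identity, the data then have covariance $h^{2\alpha-d}\mathsf T(f_h^v)$, where
\[
 f_h^v(\theta)=\int_{[0,1]^d}|G_h(\theta,u)|^2v(u)\,du,\qquad f_h^1=f_{h,\alpha}.
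\]

Write $\varrho^{-\alpha/2}=\Gamma(\alpha/2)^{-1}\int_0^\infty\tau^{\alpha/2-1}e^{-\tau\varrho}d\tau$ and apply Poisson summation for $\tau\le1$. This gives the Ewald splitting
\begin{equation}\label{eq:ewald}
\begin{gathered}
 G_h(\theta,u)=\sum_{j\in\Z^d}e^{-\mathrm ij\cdot\theta}\gamma_h(u-j)+\widetilde G_h(\theta,u),\\
 \gamma_h(u)=c\int_0^1\tau^{(\alpha-d)/2-1}e^{-\tau\kappa^2h^2-|u|^2/(4\tau)}d\tau .
\end{gathered}
\end{equation}
Here $c>0$, and $\widetilde G_h$ is entire in $u$ and is $O(\varrho_0^{-\alpha/2})$ locally uniformly in complex $u$. On compact sets of $u$ that avoid $\Z^d$, we thus have $|G_h|\lesssim\varrho_0^{-\alpha/2}$, and $G_h\to G_0$ uniformly for each $\theta\ne0$.

\subsection{Two auxiliary results}
Let $p_1,\dots,p_N$ be an orthonormal basis, in $L^2(f_{h,s})$, of the trigonometric polynomials with frequencies in $\{0,\dots,n-1\}^d$. Put $k_s=f_{h,s}\sum_j|p_j|^2$. With $f=f_{h,s}$, a change of basis and Bessel's inequality give, for bounded real $e$,
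\begin{equation}\label{eq:traces}
 \tr\{\mathsf T(f)^{-1}\mathsf T(ef)\}=\int e\,k_s,\qquad
 \|\mathsf T(f)^{-1/2}\mathsf T(ef)\mathsf T(f)^{-1/2}\|_{\rm HS}^2\le\int e^2k_s .
\end{equation}

\begin{lemma}\label{lem:christoffel}
For $s\in[\alpha_-,\alpha_+]$, we have $k_s\lesssim N$ uniformly, and $k_s/N\to1$ in $L^1$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d)$ equal one on $D$, and put $X(\theta)=\sum_j\chi(hj)e^{\mathrm ij\cdot\theta}$. Convolution with $X$ reproduces every polynomial in the span of the $p_j$. The Cauchy--Schwarz inequality gives
\[
 k_s(\theta)\le\int|X(\theta')|^2\frac{f(\theta)}{f(\theta-\theta')}\,d\theta' .
\]
We have $|X(\theta')|\lesssim N(1+|\theta'|/h)^{-m}$ for every $m$. Comparing the two series term by term bounds the ratio by $(1+|\theta'|/(\kappa h))^{2s}$. Hence $k_s\lesssim N$. By dominated convergence, $\limsup k_s(\theta)/N\le\int\chi^2$ for $\theta\ne0$, and $\int\chi^2$ can be taken arbitrarily close to one. Since $\int k_s/N=1$, convergence in $L^1$ follows.
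\end{proof}

\begin{lemma}\label{lem:complete}
Assume \eqref{eq:generic}. Let $\zeta$ be real and even, with $\int|\zeta|f_{0,\alpha}<\infty$. If $\int\zeta\,|G_0(\cdot,u)|^2=0$ for almost every $u$, then $\zeta=0$.
\end{lemma}

\begin{proof}
Put $p=\alpha-d$. By \eqref{eq:generic} and $\alpha>d/2$, $p$ is not a negative even integer. The series for the incomplete gamma function shows that $\gamma_0=\varpi+(\text{an entire function})$. Here $\varpi(u)$ is a nonzero multiple of $|u|^p\log|u|$ if $p$ is an even integer, and of $|u|^p$ otherwise.

Put $G_*=G_0-\varpi$ and $F(u)=\int\zeta\,G_*(\cdot,u)$. Since $G_*(-\theta,u)=\overline{G_*(\theta,u)}$, the function $F$ is real. By \eqref{eq:ewald}, it is real analytic away from the nonzero lattice points. Near a lattice point $j\ne0$,
\begin{equation}\label{eq:sing}
 F(u)=\widehat\zeta_j\,\varpi(u-j)+(\text{an analytic function}),\qquad\widehat\zeta_j=\int\zeta e^{-\mathrm ij\cdot\theta}.
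\end{equation}
Near the origin the hypothesis reads
\[
 \widehat\zeta_0\varpi^2+2\varpi F+F_2=0,
\]
where $F_2(u)=\int\zeta(\theta)G_*(\theta,u)G_*(-\theta,u)$ is analytic.

Restrict this identity to a line $u=se$ through the origin. If $p\notin\Z$, the powers $s^{p+m}$, $m\in\Z$, occur only in the middle term. If $p$ is even, only the middle term contains exactly one logarithm. If $p$ is odd, the outer terms are meromorphic in $s$, while the middle term is $\operatorname{sign}(s)$ times a meromorphic function. In each case $F=0$ near the origin.

If $d\ge2$, the complement of the nonzero lattice points is connected. Hence $F\equiv0$, and \eqref{eq:sing} gives $\widehat\zeta_j=0$ for $j\ne0$. If $d=1$, then $p\notin\Z$ and $F=0$ on $(-1,1)$. Now \eqref{eq:sing} forces $\widehat\zeta_{\pm1}=0$, so $F$ is analytic across $\pm1$, and induction gives the same conclusion. Thus $\zeta$ is constant. Since $f_{0,\alpha}$ is not integrable, $\zeta=0$.
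\end{proof}

\subsection{The lower bound and the likelihood estimator}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The functions $f_0^v/f_{0,\alpha}$, with $v$ bounded, are dense among the even real functions in $L^2$. Indeed, if $e$ is orthogonal to all of them, Lemma~\ref{lem:complete} applies to $\zeta=e/f_{0,\alpha}$. Given $\eta>0$, choose $v$ with $\|r-f_0^v/f_{0,\alpha}\|_{L^2}\le\eta$.

Put $\delta_N=3C/\sqrt N$ and compare two Gaussian models. The first has exponent $\alpha+\delta_N$ and constant variance density $h^{-2\delta_N}$. The second has exponent $\alpha$ and variance density $1+\delta_Nv(y/h)$. Both densities tend to one uniformly. The covariance matrices are $h^{2\alpha-d}$ times
\[
 \mathsf T(f_{h,\alpha+\delta_N})\qquad\text{and}\qquad\mathsf T(f_{h,\alpha}+\delta_Nf_h^v).
\]
By \eqref{eq:logder}, the ratios of both symbols to $f_{h,\alpha}$ tend to one uniformly. The Kullback--Leibler divergence between the models is therefore at most a constant times the squared Hilbert--Schmidt norm of the difference of these two matrices, whitened by $\mathsf T(f_{h,\alpha})$. By \eqref{eq:traces} and Lemma~\ref{lem:christoffel}, it is
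\[
 \lesssim N\delta_N^2\int e_h^2,\qquad\text{where}\quad
 e_h=\frac{f_{h,\alpha+\delta_N}-f_{h,\alpha}}{\delta_Nf_{h,\alpha}}-\frac{f_h^v}{f_{h,\alpha}} .
\]
For $\theta\ne0$ we have $e_h\to r-f_0^v/f_{0,\alpha}$, and $|e_h|\lesssim1+\|v\|_\infty+\bigl|\log|\theta|\bigr|$. The upper limit of the divergence is thus $O(C^2\eta^2)$, with a constant that does not depend on $v$.

The two exponents differ by more than $2C/\sqrt N$. By Pinsker's inequality, the two error probabilities of any estimator sum to at least $1-O(C\eta)-o(1)$. Let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mle}]
For a vector $x$ indexed by the grid, put $\|x\|_s^2=h^{2(d-\alpha)}x^T\mathsf T(f_{h,s})^{-1}x$. After the scale is profiled out, $\widehat\alpha_{\rm G}$ minimizes
\[
 \mathcal L_N(s)=\log\|Y\|_s^2+\mathcal D_N(s),\qquad
 \mathcal D_N(s)=\frac1N\log\frac{\det\mathsf T(f_{h,s})}{\det\mathsf T(f_{h,\alpha})}.
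\]
By \eqref{eq:logder}, \eqref{eq:traces} and Lemma~\ref{lem:christoffel}, $\mathcal D_N$ is Lipschitz uniformly in $N$ and converges to $\mathcal D(s)=\int\log(f_{0,s}/f_{0,\alpha})$. From now on $|s-\alpha|\le d/4$. The same bounds give
\begin{equation}\label{eq:meanY}
 \EE\|Y\|_s^2=\int_{\R^d}\|g(\cdot,y)\|_s^2\,dy=h^d\int\frac{f_{h,\alpha}}{f_{h,s}}k_s\lesssim1 .
\end{equation}

\emph{A single source.} Let $y=h(j+u)$, where $j\in\Z^d$, $hj\in D_0$, and $u$ lies in a compact subset of $(0,1)^d$. We claim that, uniformly in $j$ and $u$,
\begin{equation}\label{eq:single}
 \|g(\cdot,y)\|_s^2\longrightarrow q(s,u):=\int\frac{|G_0(\cdot,u)|^2}{f_{0,s}} .
\end{equation}
The left side is the supremum of $|\int P\,G_h(\cdot,u)|^2/\int|P|^2f_{h,s}$ over trigonometric polynomials $P$ with frequencies in $\{0,\dots,n-1\}^d-j$. The Cauchy--Schwarz inequality and dominated convergence give the upper bound. For the lower bound, use a fixed polynomial divisible by $(\sum_i\sin^2(\theta_i/2))^{\lceil\alpha_+\rceil}$. Such polynomials are admissible for large $n$, the ratio converges for each of them, and they are dense in $L^2(f_{0,s})$. The argument applies along every convergent sequence of points $u$, which gives uniformity.

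Let $\mathcal L(s,u)=\log q(s,u)+\mathcal D(s)$. Then
\[
 \partial_s\mathcal L(\alpha,u)=-\frac1{q(\alpha,u)}\int\frac{r-\int r}{f_{0,\alpha}}\,|G_0(\cdot,u)|^2 .
\]
Since $r$ is not constant, Lemma~\ref{lem:complete} shows that the integral is nonzero for some $u\in(0,1)^d$. Hence there are an admissible $s_1$ near $\alpha$, a closed ball $\mathcal U\subset(0,1)^d$ and $c_1>0$ such that $q>0$ and $\mathcal L(s_1,u)\le\mathcal L(\alpha,u)-4c_1$ on $\mathcal U$. By the lower bound on $\partial_s\log f_{h,s}$ and the Lipschitz property of $\mathcal D_N$,
\[
 \inf_{|s-\alpha|\le c}\mathcal L_N(s)\ge\log\|Y\|_{\alpha+c}^2-C'c .
\]
Fix $c>0$ so small that $\log q(\alpha+c,u)-C'c\ge\mathcal L(\alpha,u)-c_1$ on $\mathcal U$.

\emph{One dominant jump.} The volume of $\mathcal Y_h=\{h(j+u):hj\in D_0,\ u\in\mathcal U\}$ has a positive limit. Fix $z_0\ge1$. The jumps of $\Lambda$ in $\mathcal Y_h$ with absolute size above $z_0$ form a Poisson process. Since the L\'evy measure has unbounded support, the probability that there is exactly one such jump is bounded away from zero as $N\to\infty$. On that event, $Y=z\,g(\cdot,y)+Y'$, where $|z|>z_0$ and $y=h(j+u)\in\mathcal Y_h$.

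Here $Y'$ is the field with those jumps removed, and it is independent of them. Its covariance is dominated by that of $Y$, and its mean is a bounded multiple of $\int_{\mathcal Y_h}g(\cdot,y)\,dy$. By \eqref{eq:meanY} and the Cauchy--Schwarz inequality, $\EE\|Y'\|_s^2\lesssim1$ uniformly in $z_0$.

Now take $z_0$ large. By \eqref{eq:single} and Markov's inequality, for large $N$ and with conditional probability at least $1/2$, the quantity $\log(\|Y\|_s^2/z^2)$ is within $c_1$ of $\log q(s,u)$ for both $s=s_1$ and $s=\alpha+c$. In that case
\[
 \mathcal L_N(s_1)-\log z^2\le\mathcal L(\alpha,u)-3c_1+o(1)
 <\mathcal L(\alpha,u)-2c_1\le\inf_{|s-\alpha|\le c}\mathcal L_N(s)-\log z^2 ,
\]
and hence $|\widehat\alpha_{\rm G}-\alpha|>c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLP} A. Basse-O'Connor, R. Lachi\`eze-Rey and M. Podolskij. Power variation for a class of stationary increments L\'evy driven moving averages. \emph{Ann. Probab.} 45 (2017), 4477--4528.
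\bibitem{BPP} A. Basse-O'Connor, V. Pilipauskait\.e and M. Podolskij. Power variations for fractional type infinitely divisible random fields. arXiv:2008.01412, 2020.
\bibitem{BA} M. Bevilacqua and H. Araya. Kriging beyond Gaussianity: fixed-domain asymptotic optimality. arXiv:2610.24115, 2026.
\bibitem{Bolin} D. Bolin. Spatial Mat\'ern fields driven by non-Gaussian noise. \emph{Scand. J. Stat.} 41 (2014), 557--579.
\bibitem{Cas0} S. Castruccio. A general framework for identifiability and estimation of microergodic parameters: the Mat\'ern model and beyond. arXiv:2612.10006, 2026.
\bibitem{Cas} S. Castruccio. Efficient estimation for Gaussian fields under infill asymptotics: a unified theory. arXiv:2612.19977, 2026.
\bibitem{CDM} C. H. Chong, T. Delerue and F. Mies. Rate-optimal estimation of mixed semimartingales. arXiv:2207.10464, 2022.
\bibitem{CHPP} J. M. Corcuera, E. Hedevang, M. S. Pakkanen and M. Podolskij. Asymptotic theory for Brownian semi-stationary processes with application to turbulence. \emph{Stochastic Process. Appl.} 123 (2013), 2552--2574.
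\bibitem{GR} L. Greengard and V. Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73 (1987), 325--348.
\bibitem{IL} J. Istas and G. Lang. Quadratic variations and estimation of the local H\"older index of a Gaussian process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 407--436.
\bibitem{KW} J. T. Kent and A. T. A. Wood. Estimating the fractal dimension of a locally self-similar Gaussian process by using increments. \emph{J. R. Stat. Soc. B} 59 (1997), 679--699.
\bibitem{KKM} M. Korte-Stapff, T. Karvonen and \'E. Moulines. Smoothness estimation for Whittle--Mat\'ern processes on closed Riemannian manifolds. \emph{Stochastic Process. Appl.} 189 (2025), 104685.
\bibitem{LSW} W.-L. Loh, S. Sun and J. Wen. On fixed-domain asymptotics, parameter estimation and isotropic Gaussian random fields with Mat\'ern covariance functions. \emph{Ann. Statist.} 49 (2021), 3127--3152.
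\bibitem{Petit} S. J. Petit. An asymptotic study of the joint maximum likelihood estimation of the regularity and the amplitude parameters of a periodized Mat\'ern model. \emph{Electron. J. Stat.} 19 (2025), 2052--2094.
\bibitem{RV} R. Rhodes and V. Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11 (2014), 315--392.
\bibitem{SW} A. B. Simas and J. Wallin. Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105, 2026.
\bibitem{Stein} M. L. Stein. \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer, 1999.
\bibitem{SwW} R. H. Swendsen and J.-S. Wang. Nonuniversal critical dynamics in Monte Carlo simulations. \emph{Phys. Rev. Lett.} 58 (1987), 86--88.
\bibitem{WB} J. Wallin and D. Bolin. Geostatistical modelling using non-Gaussian Mat\'ern fields. \emph{Scand. J. Stat.} 42 (2015), 872--890.
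\bibitem{Wendland} H. Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.
\end{thebibliography}
\end{document}
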